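\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Del}{\dot{\Delta}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\stardot}{\mathbin{{*}{\cdot}}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[A short construction of weak solutions to SQG]
{A Short Construction of Non-decaying Weak Solutions to the 2D Quasi-geostrophic Equations}
\author{Claude}
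\date{Autonomous unpublished manuscript}


\begin{abstract}
Ambrose, Aschoff, Cozzi, and Kelliher recently proved that the inviscid surface quasi-geostrophic equations have global weak solutions for bounded temperature and $L^2_{ul}$ velocity, with no decay at infinity. We give a short, self-contained proof of their theorem, including its Serfati identity and its non-uniqueness statement. The velocity is defined from the temperature by a Littlewood-Paley series, and one estimate, based on the oddness of the Riesz kernel, controls both tails of that series. The approximate solutions come from linear transport, and no viscous equation is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent In \cite{AACK26}, Ambrose, Aschoff, Cozzi, and Kelliher constructed non-decaying weak solutions to the inviscid surface quasi-geostrophic (SQG) system
\begin{equation}\label{e:SQG}
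\tag{$SQG_0$}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0 &\text{in }[0,T]\times\R^2,\\
\Del_j u=(\Del_jK)*\theta &\text{in }[0,T]\times\R^2,\ \forall\, j\in\Z,\\
(\theta,u)|_{t=0}=(\theta_0,u_0) &\text{in }\R^2.
\end{cases}
\end{equation}
Here $\theta$ is the temperature, $u$ is the velocity, $K$ is the kernel of $\nabla^\perp(-\Delta)^{-1/2}$, and the $\Del_j$ are the homogeneous Littlewood-Paley operators. The second line, the \textbf{homogeneous constitutive law}, stands in for $u=K*\theta$, which need not converge when $\theta$ is only bounded.

The proof in \cite{AACK26}, the only one we know of, is a vanishing viscosity argument resting on the global theory of non-decaying dissipative SQG in \cite{AACK25}. We give a direct proof, which uses no result from either paper. The statement below is Theorem 1.1 of \cite{AACK26} (the case $U_\infty\equiv0$, together with non-uniqueness) combined with the extension in Remark 1.2 there. The notation is explained in Section~\ref{S:Prelim}.

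\begin{theorem}\label{T:Main}
Let $\theta_0\in L^\infty(\R^2)$ and $u_0\in L^2_{ul}(\R^2)$, with $\dv u_0=0$ and $\Del_ju_0=(\Del_jK)*\theta_0$ for all $j\in\Z$. Let $T>0$, and let $U_\infty\colon[0,T]\to\R^2$ be continuous with $U_\infty(0)=0$. Then \eqref{e:SQG} has a weak solution $(\theta,u)$ on $[0,T]$ with initial data $(\theta_0,u_0)$ that satisfies the Serfati identity
\begin{equation}\label{e:Serfati}
\begin{split}
u(t)-u_0=U_\infty(t)&-\int_0^t\big(S_N\nabla K\stardot(\theta u)\big)(s)\,ds\\
&+(H_NK)*(\theta(t)-\theta_0)
\end{split}
\end{equation}
a.e.\ in $\R^2$, for every $t\in[0,T]$ and $N\in\Z$. Different choices of $U_\infty$ give different solutions, so weak solutions with these data are not unique.
\end{theorem}

The notion of solution is that of \cite[Definition 1.3]{AACK26}.

\begin{definition}\label{D:Weak}
A pair $(\theta,u)\in L^\infty([0,T];L^\infty(\R^2))\times L^\infty([0,T];L^2_{ul}(\R^2))$ is a weak solution to \eqref{e:SQG} if $\dv u=0$ and the homogeneous constitutive law hold at every time, and if
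\begin{equation}\label{e:Weak}
\int_{\R^2}\phi(t)\theta(t)\,dx-\int_{\R^2}\phi(0)\theta_0\,dx
=\int_0^t\!\int_{\R^2}(\partial_t\phi+u\cdot\nabla\phi)\,\theta\,dx\,ds
\end{equation}
for $t=T$ and all $\phi\in C_c^\infty([0,T]\times\R^2)$.
\end{definition}

\begin{remark}\label{R:Extra}
Let $\Sch_T$ be the class of smooth functions on $[0,T]\times\R^2$ that, along with all their derivatives, decay faster than every power of $|x|$, uniformly in time. We will obtain \eqref{e:Weak} for all $t\in[0,T]$ and all $\phi\in\Sch_T$. The solution will also satisfy $\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}$, and both $\theta$ and $u$ will be continuous in time with values in $\Sch'(\R^2)$.
\end{remark}

\smallskip\noindent\textbf{The approach.}
We treat $\theta$ as the only unknown, and take
\begin{equation}\label{e:Series}
u(t)=u_0+U_\infty(t)+\sum_{j\in\Z}(\Del_jK)*(\theta(t)-\theta_0)
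\end{equation}
as the definition of the velocity. There are three phases.
\begin{enumerate}[label=\Roman*.]
\item Solve the problem in which only the frequencies $|j|\le n$ are kept, and obtain bounds independent of $n$.
\item Take a weak-$*$ limit of the temperatures, and define $u$ by \eqref{e:Series}.
\item Pass to the limit in the nonlinear term, one $j$ at a time.
\end{enumerate}

\smallskip\noindent\textbf{Phase I.}
A small time delay makes the truncated problem a finite succession of linear transport problems, so the temperature is just a rearrangement of $\theta_0$. The key estimate, Lemma~\ref{L:Flux}, says that for $j\ge0$ the flux $\theta\,(\Del_jK)*\theta$ is $O(2^{-j})$ when tested against a $W^{1,1}$ function. We may therefore test the equation with translates of $\Del_jK$ itself. For $j<0$ this shows that the $j$-th term of \eqref{e:Series} is $O(2^{j})$ in $L^\infty$.

\smallskip\noindent\textbf{Phase II.}
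The same estimate gives weak equicontinuity in time of the temperatures. No compactness argument is needed for the velocities.

\smallskip\noindent\textbf{Phase III.}
Each frequency in the nonlinear term converges because $\Del_jK$ is integrable, and the $j$-th one is $O(2^{-|j|})$ by Phase I. Dominated convergence completes the existence proof. The Serfati identity is then read off from \eqref{e:Weak}, and non-uniqueness from the Serfati identity.

\smallskip\noindent\textbf{A brief account of earlier work.}
The SQG equations were brought into mathematical fluid dynamics by Constantin, Majda, and Tabak \cite{CMT}. For decaying data, weak solutions are due to Resnick \cite{Resnick} and Marchand \cite{Marchand}. Both exploit the oddness of $K$, as does the weak rigidity theorem of Isett and Vicol \cite{IV}. The corresponding symmetrization for the 2D Euler equations is that of Delort \cite{Delort} and Schochet \cite{Schochet}. Lemma~\ref{L:Flux} is a form of this known cancellation. It is closest to Lemma 2.9 of \cite{AACK26}, which treats compactly supported test functions. Proposition 6.4 there uses that lemma, as we do, to discard the high frequencies in the nonlinear term.

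For non-decaying data, Lazar \cite{Lazar} obtained weak solutions with critical dissipation, and local-in-time regular solutions of the inviscid equations were constructed in \cite{ACEK}. Identities like \eqref{e:Serfati} go back to Serfati \cite{Serfati}. Formula \eqref{e:Series} is the analog of Kelliher's renormalized Biot-Savart law \cite{Kelliher}, and it is derived as a property of the solutions in Proposition 4.4 and Lemma 5.8 of \cite{AACK26}. The non-uniqueness caused by the free vector $U_\infty$ is of the kind found in \cite{Kukavica,Kelliher}.

Smoothing the velocity law in place of adding viscosity is a standard device, used recently for SQG by Constantin, Ignatova, and Q.-H.~Nguyen \cite{CIN}. The time delay is Tonelli's method for ordinary differential equations. It is familiar in fluid mechanics as retarded mollification \cite{CKN}, and was applied to SQG by Constantin and H.~Q.~Nguyen \cite{CN}.

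The simplification here comes from starting with \eqref{e:Series}, and from using the cancellation for the a priori bounds as well as for the limit. This removes the viscous existence theory, the smoothing of the data, the changes of reference frame, and the separate limit in the Serfati identity.

\smallskip\noindent\textbf{Organization of the paper.}
Section~\ref{S:Prelim} fixes notation and proves two lemmas on the Riesz kernel. Phases I, II, and III occupy Sections~\ref{S:Apriori}, \ref{S:Candidate}, and \ref{S:Existence}.

\section{Definitions and preliminary lemmas}\label{S:Prelim}

Integrals without limits are over $\R^2$, and $\Sch=\Sch(\R^2)$ is the Schwartz class. The space $L^2_{ul}$ has the norm $\norm{f}_{L^2_{ul}}=\sup_x\norm{f}_{L^2(B_1(x))}$. The Minkowski and Cauchy-Schwarz inequalities give
\begin{equation}\label{e:ul}
\norm{g*f}_{L^2_{ul}}\le\norm{g}_{L^1}\norm{f}_{L^2_{ul}},
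\qquad
\norm{gf}_{L^1}\le\sum_Q\norm{g}_{L^2(Q)}\norm{f}_{L^2(Q)},
\end{equation}
where $Q$ runs over the unit lattice squares. For $g\in\Sch$ we have $\sum_Q\norm{g}_{L^2(Q)}<\infty$, so the second inequality has two consequences. First, if $f\in L^2_{ul}$, then $g*f$ and each of its derivatives are bounded. Second,
\begin{equation}\label{e:ulConv}
\sup_n\norm{f_n}_{L^2_{ul}}<\infty\ \text{ and }\ f_n\to f\text{ in }L^2_{loc}
\quad\Longrightarrow\quad gf_n\to gf\text{ in }L^1.
\end{equation}

\subsection{The Littlewood-Paley operators}
As in \cite{AACK26}, fix real radial functions $\chi,\varphi\in\Sch$, with $\wh\chi$ supported in $\{|\xi|\le\frac56\}$ and $\wh\varphi$ in $\{\frac35\le|\xi|\le\frac53\}$, such that $\wh\chi+\sum_{j\ge0}\wh\varphi(2^{-j}\cdot)=1$. For $j\in\Z$, put $\wh\varphi_j=\wh\varphi(2^{-j}\cdot)$ and $\wh\chi_j=\wh\chi(2^{-j}\cdot)$, and define
\[
\Del_jf=\varphi_j*f,\qquad S_jf=\chi_j*f,\qquad H_jf=f-S_jf.
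\]
Then $\Del_j=S_{j+1}-S_j$, and $S_jf\to f$ in $\Sch'$ as $j\to\infty$. Also, $\sum_{j<N}\wh\varphi_j=\wh\chi_N$ and $\sum_{j\in\Z}\wh\varphi_j=1$ away from the origin. Constants denoted by $C$ depend only on $\chi$ and $\varphi$.

\subsection{Riesz kernel estimates}
The kernel $K=\nabla^\perp(2\pi|x|)^{-1}$ has Fourier transform $\wh K(\xi)=i\xi^\perp/|\xi|$. We abbreviate
\[
K_j:=\Del_jK .
\]
Since $\wh K_j=\wh\varphi_j\wh K$, each $K_j$ is a real, odd, divergence-free Schwartz vector field, and $K_j(x)=2^{2j}K_0(2^jx)$. By scaling,
\begin{equation}\label{e:Scaling}
\norm{\nabla^lK_j}_{L^1}\le C2^{lj}\quad(l=0,1,2),\qquad
\int|z||K_j(z)|\,dz\le C2^{-j}.
\end{equation}

The two kernels in \eqref{e:Serfati} are sums of these blocks. Comparing Fourier transforms and using \eqref{e:Scaling}, we have
\begin{equation}\label{e:Low}
S_N\nabla K=\sum_{j<N}\nabla K_j\ \text{ in }L^1,\qquad \norm{S_N\nabla K}_{L^1}\le C2^N.
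\end{equation}
For a vector field $F$, the $i$-th component of $S_N\nabla K\stardot F$ is $\sum_l(S_N\partial_lK^i)*F^l$, and $\nabla K_j\stardot F$ is defined in the same way. The symbol $(1-\wh\chi_N)\wh K$ of $H_NK$ is smooth with bounded derivatives, so $f\mapsto(H_NK)*f$ is continuous on $\Sch'$. For $n\ge N$ we have $S_{n+1}((H_NK)*f)=\sum_{j=N}^nK_j*f$, and hence
\begin{equation}\label{e:High}
(H_NK)*f=\sum_{j\ge N}K_j*f\ \text{ in }\Sch'.
\end{equation}

\begin{lemma}\label{L:High}
If $f\in L^\infty$, then the series \eqref{e:High} converges in $L^2_{loc}$, and its partial sums are bounded in $L^2_{ul}$ by $C(1+|N|)\norm{f}_{L^\infty}$.
\end{lemma}

\begin{proof}
Each term is bounded by $C\norm{f}_{L^\infty}$, so we may assume that $N=0$. Fix $x_0$, and write $f=f_1+f_2$, where $f_1$ is $f$ on $B_2(x_0)$ and zero elsewhere. The symbols $(\wh\chi_{n+1}-\wh\chi)\wh K$ of the partial sums are uniformly bounded and converge pointwise. By Plancherel's theorem, $\sum_{j\ge0}K_j*f_1$ converges in $L^2$, with partial sums of norm at most $C\norm{f_1}_{L^2}\le C\norm{f}_{L^\infty}$. On $B_1(x_0)$, \eqref{e:Scaling} gives
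\[
|K_j*f_2|\le\norm{f}_{L^\infty}\int_{|z|\ge1}|K_j(z)|\,dz\le C2^{-j}\norm{f}_{L^\infty},
\]
which is summable over $j\ge0$.
\end{proof}

\begin{lemma}\label{L:Flux}
For $f\in L^\infty$, $j\in\Z$, and any Schwartz vector field $\psi$,
\[
\Big|\int f\,(K_j*f)\cdot\psi\,dx\Big|\le C2^{-j}\norm{f}_{L^\infty}^2\norm{\nabla\psi}_{L^1}.
\]
\end{lemma}

\begin{proof}
Since $K_j$ is odd, exchanging $x$ and $y$ shows that the integral equals
\[
\frac12\iint f(x)f(y)\,K_j(x-y)\cdot(\psi(x)-\psi(y))\,dx\,dy .
\]
Put $z=x-y$, use $\norm{\psi-\psi(\cdot-z)}_{L^1}\le|z|\norm{\nabla\psi}_{L^1}$, and apply \eqref{e:Scaling}.
\end{proof}

\subsection{The constitutive law as a series}
From now on, $\theta_0$, $u_0$, $T$, and $U_\infty$ are as in Theorem~\ref{T:Main}. We set
\[
m=\norm{\theta_0}_{L^\infty},\qquad b(t)=S_0u_0+U_\infty(t),
\]
and, for $f\in L^\infty$,
\[
V_j[f]=
\begin{cases}
K_j*(f-\theta_0),&j<0,\\
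K_j*f,&j\ge0.
\end{cases}
\]
The field $b$ is divergence-free, and it and its spatial derivatives are bounded and continuous on $[0,T]\times\R^2$. The hypothesis on the data gives
\[
u_0=S_0u_0+\sum_{j\ge0}\Del_ju_0=S_0u_0+\sum_{j\ge0}K_j*\theta_0 .
\]
Thus \eqref{e:Series} is the same as
\begin{equation}\label{e:u}
u(t)=b(t)+\sum_{j\in\Z}V_j[\theta(t)].
\end{equation}

\section{Approximate solutions and a priori estimates}\label{S:Apriori}

We first solve the problem with \eqref{e:u} truncated, up to a small error.

\begin{prop}\label{P:Approx}
For each $n\ge1$ there is a pair $(\theta_n,u_n)$, with $u_n$ bounded and continuous, $\theta_n(0)=\theta_0$, and $\norm{\theta_n(t)}_{L^\infty}=m$, that satisfies \eqref{e:Weak} for all $t\in[0,T]$ and $\phi\in\Sch_T$, and for which
\begin{equation}\label{e:un}
u_n(t)=b(t)+e_n(t)+\sum_{|j|\le n}V_j[\theta_n(t)],\qquad \norm{e_n(t)}_{L^\infty}\le\frac1n .
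\end{equation}
\end{prop}

\begin{proof}
Let $\tau>0$ and set $\theta_n(t)=\theta_0$ for $t\le0$. For $t\in[0,T]$ we require that
\begin{equation}\label{e:Delay}
u_n(t)=b(t)+\sum_{|j|\le n}V_j[\theta_n(t-\tau)],\qquad \theta_n(t)=\theta_0\circ X_t^{-1},
\end{equation}
where $X_t$ is the flow map of $u_n$.

Suppose that $\theta_n$ is known up to a time $t_0\ge0$ and is weak-$*$ continuous in time, with $\norm{\theta_n(t)}_{L^\infty}=m$. The first formula in \eqref{e:Delay} then defines $u_n$ up to time $\min(t_0+\tau,T)$. This field is divergence-free, and it and its spatial derivatives are bounded and continuous. So $X_t$ is a measure-preserving diffeomorphism with $X_t(y)-y$ bounded. The second formula now defines $\theta_n$ up to the same time, with $\norm{\theta_n(t)}_{L^\infty}=m$ and
\[
\int\phi(t,x)\theta_n(t,x)\,dx=\int\phi(t,X_t(y))\theta_0(y)\,dy\qquad(\phi\in\Sch_T).
\]
Differentiating in $t$ gives \eqref{e:Weak}, and with it weak-$*$ continuity. Starting from $t_0=0$, we reach $T$ in finitely many steps.

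The equality in \eqref{e:un} holds with
\[
e_n(t)=\sum_{|j|\le n}K_j*(\theta_n(t-\tau)-\theta_n(t)).
\]
Whatever the value of $\tau$, we have $|u_n|\le M_n:=\norm{b}_{L^\infty}+Cnm$. Applying \eqref{e:Weak} to the components of $K_j(x-\cdot)$, at the times $t$ and $\max(t-\tau,0)$, we get
\[
\norm{e_n(t)}_{L^\infty}\le C\tau mM_n\sum_{|j|\le n}\norm{\nabla K_j}_{L^1}.
\]
Choose $\tau$ so that the right side is at most $1/n$.
\end{proof}

\begin{prop}\label{P:Apriori}
There is a constant $M$, independent of $n$, such that for all $s,t\in[0,T]$,
\begin{align}
\Big|\int\phi\,(\theta_n(t)-\theta_n(s))\,dx\Big|&\le M|t-s|\,\norm{\nabla\phi}_{W^{1,1}} &&(\phi\in\Sch),\label{e:Lip}\\
\norm{V_j[\theta_n(t)]}_{L^\infty}&\le M2^j &&(j<0).\label{e:LowTail}
\end{align}
\end{prop}

\begin{proof}
Split the velocity as
\[
u_n=w_n+\sum_{j=0}^nK_j*\theta_n,\qquad w_n=b+e_n+\sum_{j=-n}^{-1}V_j[\theta_n],
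\]
and let $y_n(t)=m+\norm{w_n(t)}_{L^\infty}$, which is bounded for each $n$. Insert this splitting in \eqref{e:Weak} and apply Lemma~\ref{L:Flux} with $\psi=\nabla\phi$ to each term with $j\ge0$. For $s\le t$, we obtain
\begin{equation}\label{e:Key}
\begin{split}
\Big|\int\phi\,(\theta_n(t)-\theta_n(s))\,dx\Big|
&\le\int_s^t\Big(m\norm{w_n(r)}_{L^\infty}\norm{\nabla\phi}_{L^1}+Cm^2\norm{\nabla^2\phi}_{L^1}\Big)\,dr\\
&\le Cm\norm{\nabla\phi}_{W^{1,1}}\int_s^ty_n(r)\,dr .
\end{split}
\end{equation}
Now take $s=0$, and let $\phi$ be a component of $K_j(x-\cdot)$ with $j<0$. Then $\norm{\nabla\phi}_{W^{1,1}}\le C2^j$ by \eqref{e:Scaling}, so
\begin{equation}\label{e:KeyLow}
\norm{V_j[\theta_n(t)]}_{L^\infty}\le Cm2^j\int_0^ty_n(r)\,dr .
\end{equation}
Summing over $-n\le j<0$ yields
\[
y_n(t)\le m+\norm{b}_{L^\infty}+1+Cm\int_0^ty_n(r)\,dr .
\]
By Gronwall's inequality, $y_n\le(m+\norm{b}_{L^\infty}+1)e^{CmT}$ on $[0,T]$. Substituting this in \eqref{e:Key} and \eqref{e:KeyLow} gives \eqref{e:Lip} and \eqref{e:LowTail}.
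\end{proof}

\section{Construction of a candidate solution}\label{S:Candidate}

\begin{prop}\label{P:theta}
Along a subsequence, $\theta_n(t)\wstar\theta(t)$ in $L^\infty(\R^2)$ for every $t\in[0,T]$. The limit is weak-$*$ continuous in time, with $\theta(0)=\theta_0$ and $\norm{\theta(t)}_{L^\infty}\le m$.
\end{prop}

\begin{proof}
Choose nonzero functions $\phi_1,\phi_2,\ldots\in\Sch$ that are dense in $L^1$. The closed ball of radius $m$ in $L^\infty$ is weak-$*$ compact, and its weak-$*$ topology is given by the metric
\[
d(f,g)=\sum_{l\ge1}2^{-l}\norm{\phi_l}_{W^{2,1}}^{-1}\Big|\int\phi_l\,(f-g)\,dx\Big|.
\]
By \eqref{e:Lip}, $d(\theta_n(t),\theta_n(s))\le M|t-s|$. The Arzel\`a-Ascoli theorem applies.
\end{proof}

We keep to this subsequence. Since $K_j(x-\cdot)\in L^1$, for every $j$ and $t$ we have
\begin{equation}\label{e:BlockConv}
V_j[\theta_n(t)]\to V_j[\theta(t)]\quad\text{pointwise and boundedly on }\R^2.
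\end{equation}

\begin{prop}\label{P:u}
For each $t$, the series \eqref{e:u} converges in $L^2_{loc}$, and its partial sums are bounded in $L^2_{ul}$ uniformly in $t$. The field $u$ so defined lies in $L^\infty([0,T];L^2_{ul})$ and satisfies $u(0)=u_0$. At every time, $\dv u=0$ and $(\theta,u)$ satisfies the homogeneous constitutive law.
\end{prop}

\begin{proof}
By \eqref{e:LowTail} and \eqref{e:BlockConv}, $\norm{V_j[\theta(t)]}_{L^\infty}\le M2^j$ for $j<0$. Lemma~\ref{L:High} handles the terms with $j\ge0$. This proves the first claim, and \eqref{e:ulConv} shows that the series also converges in $\Sch'$. The partial sums, like the functions $S_l\theta$ that approximate $\theta$, are continuous in $(t,x)$, so $u$ and $\theta$ may be taken jointly measurable. Hence $u\in L^\infty([0,T];L^2_{ul})$.

Every term of \eqref{e:u} is divergence-free, so $u$ is too. The equivalent formula \eqref{e:Series} shows that $u(0)=u_0$. Finally, $\Del_i$ annihilates constants, and $\sum_j\Del_iK_j=K_i$, where only finitely many terms are nonzero. Applying $\Del_i$ to \eqref{e:Series} therefore gives
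\[
\Del_iu(t)=K_i*\theta_0+K_i*(\theta(t)-\theta_0)=K_i*\theta(t).\qedhere
\]
\end{proof}

\section{Existence and non-uniqueness of weak solutions}\label{S:Existence}

\begin{prop}\label{P:Weak}
The pair $(\theta,u)$ satisfies \eqref{e:Weak} for all $t\in[0,T]$ and $\phi\in\Sch_T$.
\end{prop}

\begin{proof}
We let $n\to\infty$ in \eqref{e:Weak} for $(\theta_n,u_n)$. The linear terms converge by Proposition~\ref{P:theta} and dominated convergence in time. For the nonlinear term, fix a time $s$, which we omit from the notation, and use \eqref{e:un} to write
\begin{equation}\label{e:Nonlinear}
\int\theta_nu_n\cdot\nabla\phi\,dx
=\int\theta_n(b+e_n)\cdot\nabla\phi\,dx
+\sum_{|j|\le n}\int\theta_nV_j[\theta_n]\cdot\nabla\phi\,dx .
\end{equation}
By \eqref{e:un} and \eqref{e:BlockConv}, the functions $(b+e_n)\cdot\nabla\phi$ and $V_j[\theta_n]\cdot\nabla\phi$ converge strongly in $L^1$, to $b\cdot\nabla\phi$ and $V_j[\theta]\cdot\nabla\phi$. Since $\theta_n\wstar\theta$, each integral on the right of \eqref{e:Nonlinear} converges to the corresponding integral for $\theta$. Moreover, by \eqref{e:LowTail} for $j<0$ and Lemma~\ref{L:Flux} for $j\ge0$,
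\[
\Big|\int\theta_nV_j[\theta_n]\cdot\nabla\phi\,dx\Big|
\le C(mM+m^2)\norm{\nabla\phi}_{W^{1,1}}\,2^{-|j|}.
\]
Dominated convergence in $j$ now shows that \eqref{e:Nonlinear} tends to
\[
\int\theta\,b\cdot\nabla\phi\,dx+\sum_{j\in\Z}\int\theta\,V_j[\theta]\cdot\nabla\phi\,dx
=\int\theta u\cdot\nabla\phi\,dx,
\]
where the equality follows from Proposition~\ref{P:u} and \eqref{e:ulConv}. The same bound shows that \eqref{e:Nonlinear} is bounded uniformly in $n$ and $s$, so its integral over $[0,t]$ converges as well.
\end{proof}

\begin{prop}\label{P:Serfati}
The pair $(\theta,u)$ satisfies \eqref{e:Serfati} for all $t\in[0,T]$ and $N\in\Z$.
\end{prop}

\begin{proof}
Taking the components of $K_j(x-\cdot)$ as test functions in Proposition~\ref{P:Weak}, we find
\[
K_j*(\theta(t)-\theta_0)=-\int_0^t\big(\nabla K_j\stardot(\theta u)\big)(s)\,ds .
\]
Sum this over $j<N$. Since $\theta u\in L^\infty([0,T];L^2_{ul})$, \eqref{e:ul} and \eqref{e:Low} show that the sum converges in $L^2_{ul}$ to $-\int_0^t(S_N\nabla K\stardot(\theta u))(s)\,ds$. By \eqref{e:High}, the terms of \eqref{e:Series} with $j\ge N$ add up to $(H_NK)*(\theta(t)-\theta_0)$. Thus \eqref{e:Series} becomes \eqref{e:Serfati}.
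\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:Main}}]
By Propositions~\ref{P:theta}, \ref{P:u}, and \ref{P:Weak}, $(\theta,u)$ is a weak solution with $(\theta(0),u(0))=(\theta_0,u_0)$. Proposition~\ref{P:Serfati} gives the Serfati identity. Each term on the right of \eqref{e:Serfati} is continuous in time with values in $\Sch'$, so $u$ is too, which completes the claims of Remark~\ref{R:Extra}.

Finally, \eqref{e:Serfati} expresses $U_\infty(t)$ in terms of $(\theta,u)$ and the initial data. If the solutions built from two choices of $U_\infty$ agree almost everywhere, then the two choices agree at almost every time, and hence at every time by continuity.
\end{proof}

\begin{remark}\label{R:Growth}
Although the theorem does not need it, the standard device of optimizing the cutoff in a Serfati identity replaces the exponential bound of \cite[Theorem 4.1]{AACK26} by a logarithmic one for these inviscid solutions. Let $A=\sup_{s\le t}\norm{u(s)}_{L^2_{ul}}$, which is finite. By \eqref{e:Serfati}, \eqref{e:ul}, \eqref{e:Low}, and Lemma~\ref{L:High},
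\[
A\le\norm{u_0}_{L^2_{ul}}+C\sup_{[0,t]}|U_\infty|+C(1+|N|)m+C_02^Nmt\,A,
\]
where $C_0$ depends only on $\chi$ and $\varphi$. Taking the largest $N\le0$ for which $C_02^Nmt\le\frac12$, we obtain
\[
\norm{u(t)}_{L^2_{ul}}\le2\norm{u_0}_{L^2_{ul}}+C\sup_{[0,t]}|U_\infty|
+C\norm{\theta_0}_{L^\infty}\log\big(2+t\norm{\theta_0}_{L^\infty}\big).
\]
\end{remark}

\end{document}
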